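\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\capa}{cap}

\title{Product-proper list labellings of graphs and joins with spare capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A labelling of the edges of a graph by nonzero real numbers is
product-proper if adjacent vertices have different products of incident
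labels. Bensmail, Hocquard, Lajou and Sopena conjectured that every graph
without isolated edges has such a labelling from arbitrary lists of three
nonzero real numbers. Lists of size five suffice by the recently proved
List 1-2-3 Conjecture. We prove the conjectured bound of three for all
graphs with maximum degree $\Delta\ge2$ and minimum degree
$\delta\ge C\ln\Delta$, where $C$ is an absolute constant. In particular,
the conjecture holds for all regular graphs of sufficiently large degree.
If every list contains numbers of both signs, then $\delta\ge C$ is enough.
The main step is to choose the signs of the labels so that the edges whose
ends are not separated by sign satisfy the Hall condition in the weighted
permanent theorem of Wu and Yang. The conjecture remains open for general
graphs.
\end{abstract}

\section{Introduction and notation}

Graphs are finite, and they are simple unless we call them multigraphs.
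The minimum and maximum degrees of $G$ are $\delta(G)$ and $\Delta(G)$.
For $W\subseteq V(G)$, let $E_G(W)$ be the set of edges with at least one
end in $W$, and let $\partial_G(W)$ be the set of edges with exactly one end
in $W$. For $F\subseteq E(G)$, let $d_F(v)$ be the number of edges of $F$ at
$v$, and put $\odd(F)=\{v:d_F(v)\text{ is odd}\}$. We call $F$ a
\emph{$T$-join} if $\odd(F)=T$. For $S\subseteq E(G)$, let $N(S)$ be the set
of edges that share exactly one end with some edge of $S$. If $f$ is a real
function and $X$ is a finite set, then $f(X)=\sum_{x\in X}f(x)$.

\begin{definition}
A labelling $\phi:E(G)\to\mathbb R\setminus\{0\}$ is \emph{product-proper} if
\[
 \prod_{e\ni u}\phi(e)\ne\prod_{e\ni v}\phi(e)\qquad(uv\in E(G)).
\]
The graph $G$ is \emph{product $m$-choosable} if, whenever each edge $e$ is
given a list $L(e)$ of $m$ nonzero real numbers, there is a product-proper
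labelling with $\phi(e)\in L(e)$ for all $e$.
\end{definition}

The corresponding problem for sums goes back to Karo\'nski, \L uczak and
Thomason~\cite{KLT}. Their 1-2-3 Conjecture says that the labels $1,2,3$
suffice for every graph without isolated edges, and it was proved by
Keusch~\cite{Keusch}. Bartnicki, Grytczuk and Niwczyk~\cite{BGN} conjectured
that arbitrary lists of three real numbers also suffice. This List 1-2-3
Conjecture is now a theorem. It follows from a permanent conjecture of
Saxton~\cite{Saxton}, proved by Wu and Yang~\cite{WY}; see also~\cite{KK}
and the independent work cited in~\cite{WY}.

For products, Skowronek-Kazi\'ow~\cite{SK} conjectured that the labels
$1,2,3$ suffice, and Bensmail, Hocquard, Lajou and Sopena~\cite{BHLS2}
proved this. The same four authors proposed the following List
Multiplicative 1-2-3 Conjecture~\cite{BHLS1}.

\begin{conjecture}\label{conj:main}
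Every graph without isolated edges is product $3$-choosable.
\end{conjecture}

For lists of positive numbers, taking logarithms turns
Conjecture~\ref{conj:main} into the List 1-2-3 Conjecture. In general,
logarithms lose information: the list $\{a,-a,b\}$ has only two absolute
values. It was observed in~\cite{BHLS1} that if lists of size $m$ suffice
for sums, then lists of size $2m-1$ suffice for products. Together
with~\cite{WY}, this shows that every graph without isolated edges is
product $5$-choosable. We know of no smaller bound in the literature, even
for regular graphs of large degree.

To work with three labels, we use signs as well as absolute values.
A \emph{signing} of $G$ is a map $\sigma:V(G)\to\{1,-1\}$. An edge $uv$ is
\emph{cut} if $\sigma(u)\ne\sigma(v)$, and \emph{uncut} otherwise.

\begin{definition}\label{def:admissible}
Let $\sigma_0$ be a signing of $G$ and let $H\subseteq E(G)$. The edges of
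$H$ are called \emph{mixed}, and the other edges are called \emph{pure}.
For $F\subseteq H$, put
\[
 \sigma_F(v)=(-1)^{d_F(v)}\sigma_0(v),\qquad
 \capa_F(e)=
 \begin{cases}
  2,&e\notin H,\\
  1,&e\in H\setminus F,\\
  0,&e\in F.
 \end{cases}
\]
The set $F$ is \emph{admissible} for $(G,H,\sigma_0)$ if
$\capa_F(N(S))\ge2|S|$ for every set $S$ of edges that are uncut under
$\sigma_F$.
\end{definition}

In the application, the mixed edges are those whose lists contain both
signs. An edge of $F$ receives its unique label of the minority sign, and
every other edge receives a label of the majority sign. This leaves
$\capa_F(e)+1$ choices for the label of $e$. Our two main theorems provide
admissible sets.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. If $\Delta(G)\ge2$ and
$\delta(G)\ge C\ln\Delta(G)$, then $(G,H,\sigma_0)$ has an admissible set
for every $H\subseteq E(G)$ and every signing $\sigma_0$.
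\end{theorem}

\begin{theorem}\label{thm:mixed}
There is a constant $C$ with the following property. If $\delta(G)\ge C$,
then $(G,E(G),\sigma_0)$ has an admissible set for every signing $\sigma_0$.
\end{theorem}

Combining them with the theorem of Wu and Yang, we obtain the following
cases of Conjecture~\ref{conj:main}.

\begin{corollary}\label{cor:main}
There is a constant $C$ such that every graph $G$ with $\Delta(G)\ge2$ and
$\delta(G)\ge C\ln\Delta(G)$ is product $3$-choosable. In particular, every
regular graph of sufficiently large degree is product $3$-choosable.
\end{corollary}

\begin{corollary}\label{cor:mixed}
There is a constant $C$ such that every graph of minimum degree at least $C$
has a product-proper labelling from any lists of three nonzero real numbers,
provided that each list contains a positive and a negative number.
\end{corollary}

The list size is optimal in both corollaries, as complete graphs with the
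lists $\{1,-1\}$ show. We do not prove Conjecture~\ref{conj:main} in full.
Our constant $C$ is very large, and the proof says nothing about graphs of
small minimum degree.

The plan of separating most adjacent vertices by a maximum cut and a parity
condition, and then treating the remaining edges, is that of
Keusch~\cite{Keusch}. With lists, the difficulty is in the counting.
Suppose that all edges are mixed. A maximum cut may leave nearly half of
them uncut, and each uncut edge needs two units of capacity. In a complete
graph on $n$ vertices only $\lfloor n/2\rfloor$ units are left over, so we
cannot reserve a spanning tree for adjusting the signs. We therefore
optimize the cut and the set $\odd(F)$ together, and build $F$ mostly from
matchings inside large cliques.

For a signing $\sigma$ of a graph $Q$, put $s_\sigma(uv)=-\sigma(u)\sigma(v)$.
Thus $s_\sigma$ is $1$ on cut edges and $-1$ on uncut edges. The
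\emph{surplus} of $Q$ is
\[
 \sur(Q)=\max_\sigma s_\sigma(E(Q)).
\]
A uniformly random signing shows that $\sur(Q)\ge0$. We write $\triangle$
for symmetric difference, and $t^+$ for $\max\{t,0\}$.

\section{Surplus and spanning trees}

The first lemma collects standard estimates for maximum cuts, of the kind
that go back to Edwards~\cite{Edwards}.

\begin{lemma}[Surplus bounds]\label{lem:surplus}
Let $Q$ be a graph.
\begin{enumerate}
\item[(i)] If $X_1,\ldots,X_m\subseteq V(Q)$ are disjoint, then
$\sur(Q)\ge\sum_i\sur(Q[X_i])$.
\item[(ii)] $\sur(K_j)=\lfloor j/2\rfloor$.
\item[(iii)] If $I$ is an independent set of $Q$, then
$\sur(Q)\ge\sum_{v\in I}\sqrt{d_Q(v)/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add singletons to obtain a partition of $V(Q)$. Take an optimal
signing on each part, and multiply these signings by independent random
signs. Every edge between two parts has expected value $0$.

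For (ii), note that
$2s_\sigma(E(K_j))=j-\bigl(\sum_v\sigma(v)\bigr)^2$.

For (iii), sign the vertices outside $I$ independently at random. For
$v\in I$, let $Y_v$ be the sum of the signs of its neighbours, and sign $v$
so that its edges contribute $|Y_v|$. With $d=d_Q(v)$, we have
$\mathbb E Y_v^2=d$ and $\mathbb E Y_v^4\le3d^2$. H\"older's inequality gives
$\mathbb E|Y_v|\ge\sqrt{d/3}$. All other edges have expected value $0$.
\end{proof}

We use the following consequence of a theorem of Kwan, Letzter, Sudakov and
Tran~\cite{KLST}. For all $r$ and $m$ there is an integer $a$ such that every
$K_r$-free graph of minimum degree at least $a$ has an induced bipartite
subgraph of minimum degree at least $m$.

\begin{lemma}[Clique-free sets]\label{lem:cliquefree}
For every $r\ge3$ there is a number $d_0(r)$ with the following property.
If $X\subseteq V(Q)$ spans no $K_r$ and $d_Q(v)\ge d_0(r)$ for all $v\in X$,
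then $\sur(Q)\ge r|X|$.
\end{lemma}

\begin{proof}
Take $a$ as above with $m=4r$, and put $d_0(r)=12a^2r^2$. Choose a maximal
family of disjoint subsets $X_i$ of $X$, each inducing a bipartite graph of
minimum degree at least $4r$. Then $\sur(Q[X_i])\ge2r|X_i|$. If these sets
cover at least half of $X$, apply Lemma~\ref{lem:surplus}(i).

Otherwise, consider the uncovered vertices of $X$. They induce a graph with
no subgraph of minimum degree at least $a$, and this graph is
$a$-colourable. It has an independent set of size at least $|X|/(2a)$.
By Lemma~\ref{lem:surplus}(iii), each vertex of this set contributes at
least $2ar$ to the surplus.
\end{proof}

The next lemma is a weak form of a result of Kir\'aly, Lau and
Singh~\cite{KLS}. We include a proof by the method of Beck and
Fiala~\cite{BF}.

\begin{lemma}[Tree rounding]\label{lem:rounding}
Let $x$ be a convex combination of incidence vectors of spanning trees of a
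multigraph. Let $\mathcal B$ be a family of edge sets such that each edge
lies in at most two of them. Then some spanning tree $K$ satisfies
$|K\cap B|\le x(B)+4$ for all $B\in\mathcal B$.
\end{lemma}

\begin{proof}
Suppose that the current point has $f>0$ non-integral coordinates, and let
$\Phi$ be the smallest face of the spanning tree polytope that contains it.
The integral coordinates are constant on $\Phi$, and the other $f$
coordinates are not. Adjacent vertices of the polytope differ in exactly two
coordinates. Hence $\dim\Phi\ge f/2$.

Call $B\in\mathcal B$ \emph{active} if it contains at least five
non-integral coordinates. At most $2f/5$ sets are active. We may therefore
move to a proper face of $\Phi$ without changing the sum over any active
set. Repeating this step leads to a spanning tree. The sum over $B$ changes
only after $B$ has become inactive, and from then on it increases by at
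most $4$.
\end{proof}

\section{Joins in highly connected graphs}

From now on, put
\[
 k=10^4,\qquad D=\max\{2d_0(k^2),\,800k^2\}.
\]
A \emph{core} is a $2k^2$-edge-connected graph of minimum degree at least
$D$. In this section $P$ is a core. For $W\subseteq V(P)$, put
\[
 u(W)=|W|+|\partial_P(W)|+\sur(P[W]).
\]

\begin{lemma}[Economical join]\label{lem:join}
Every $W\subseteq V(P)$ satisfies
\begin{equation}\label{eq:edwards}
 2\sur(P[W])\ge|W|-\frac{3u(W)}{k^2}.
\end{equation}
Moreover, for every $T\subseteq V(P)$ of even size, there is a $T$-join $F$
in $P$ such that
\begin{equation}\label{eq:join}
 |F\cap E_P(W)|\le\frac{|T\cap W|}2+\frac{76u(W)}k
 \qquad(W\subseteq V(P)).
\end{equation}
\end{lemma}

\begin{proof}
Choose a maximal family of disjoint cliques of order $k^2$. The set $R$ of
uncovered vertices spans no clique of order $k^2$. The chosen cliques and
the single vertices of $R$ are called \emph{cells}.

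For a given $W$, put $b=|\partial_P(W)|$, and let $n$ be the number of cells
meeting $W$. At most $|W|/k^2$ chosen cliques lie inside $W$. A chosen
clique that is split by $W$ contains at least $k^2-1$ edges of
$\partial_P(W)$, so there are at most $2b/k^2$ such cliques. By
Lemma~\ref{lem:cliquefree}, at most $\sur(P[W])/k^2$ vertices of $R\cap W$
have $D/2$ or more neighbours in $W$. The number of other vertices of
$R\cap W$ is at most $2b/D\le b/k^2$. Thus
\begin{equation}\label{eq:cells}
 n\le\frac{3u(W)}{k^2}.
\end{equation}
The cells divide $W$ into $n$ cliques, so Lemma~\ref{lem:surplus} gives
$2\sur(P[W])\ge|W|-n$. This proves~\eqref{eq:edwards}.

Contract each cell and delete loops, obtaining a multigraph $P'$. We
identify its edges with edges of $P$. By the theorem of Nash-Williams and
Tutte~\cite{NW,Tutte}, a $2k^2$-edge-connected multigraph has $k^2$
edge-disjoint spanning trees. Let $x$ be the average of the incidence
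vectors of $k^2$ such trees of $P'$; they are empty if $P'$ has one vertex.
For $v\in V(P)$, let $d_x(v)$ be the sum of $x$ over the edges at $v$.
Each tree has at most $n$ edges with both ends in $W$, and $x\le1/k^2$.
Hence
\[
 d_x(W)\le2n+\frac b{k^2}.
\]

Divide each cell into groups. A vertex with $d_x(v)\ge1/k$ is a group by
itself, and the remaining vertices of the cell form one group. Apply
Lemma~\ref{lem:rounding} to the sets of edges of $P'$ incident with the
groups, and let $K$ be the resulting spanning tree. If $d_x(v)\ge1/k$, then
$d_K(v)\le d_x(v)+4\le5k\,d_x(v)$. The remaining vertices of a cell have
total $K$-degree at most $k+4\le5k$. By~\eqref{eq:cells}, for every $W$,
\begin{equation}\label{eq:treedegree}
 d_K(W)\le5k\Bigl(3n+\frac b{k^2}\Bigr)\le\frac{50u(W)}k.
\end{equation}

Since $|T|$ is even, there is a set $K_0\subseteq K$ such that
$T'=T\triangle\odd(K_0)$ meets every cell in an even number of vertices.
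Here $\odd(K_0)$ is taken in $P$. Pair up the vertices of $T'$ inside the
chosen cliques by a matching $J$. Then $F=K_0\cup J$ is a $T$-join.

A chosen clique with $a$ vertices in $W$ contains $a(k^2-a)$ edges of
$\partial_P(W)$, and at most $\min\{a,k^2-a\}$ of them lie in $J$.
Therefore $|J\cap\partial_P(W)|\le2b/k^2$. It follows that
\[
 \begin{aligned}
 |F\cap E_P(W)|
 &\le d_K(W)+\frac{|T'\cap W|+|J\cap\partial_P(W)|}2\\
 &\le\frac{|T\cap W|}2+\frac32d_K(W)+\frac b{k^2}.
 \end{aligned}
\]
Now~\eqref{eq:treedegree} gives~\eqref{eq:join}.
\end{proof}

Let $\sigma$ be a signing of $P$, and let $T\subseteq V(P)$ have even size.
Define
\[
 \psi_P(\sigma,T)=s_\sigma(E(P))-\frac{|T|}2,\qquad
 \beta(v)=s_\sigma(E_P(\{v\})).
\]
To \emph{switch} a set $Y\subseteq V(P)$ of even size is to negate $\sigma$
on $Y$ and replace $T$ by $T\triangle Y$.

\begin{lemma}[Spare capacity]\label{lem:spare}
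Let $\rho:V(P)\to[0,\infty)$. Suppose that switching any set $Y$ of even
size increases $\psi_P(\sigma,T)$ by at most $\rho(Y)$. Let $F$ be the
$T$-join given by Lemma~\ref{lem:join}. Then for every nonempty
$W\subseteq V(P)$ and every set $S$ of uncut edges of $P[W]$,
\begin{equation}\label{eq:spare}
 |E_P(W)\setminus F|-2|S|+\rho(W)\ge\frac{|W|+D}{200}+3|W^*|,
\end{equation}
where
\[
 W^*=\{v\in W:\ d_S(v)\le1\ \text{ or }\ 2\beta(v)+\rho(v)\ge252\}.
\]
\end{lemma}

\begin{proof}
Put $b=|\partial_P(W)|$, $a=\sur(P[W])$, $u=u(W)$, and
\[
 g=|E_P(W)|-2|S|+\rho(W)-\frac{|T\cap W|}2.
\]
We prove two lower bounds on $g$. The first is
\begin{equation}\label{eq:first}
 g\ge\frac9{10}a-\frac{|W|}4.
\end{equation}
If $|W|<60$, this follows from $|E_P(W)|\ge D|W|/2$ and
$|S|,a\le30|W|$.

Suppose that $|W|\ge60$, and let $\tau$ be an optimal signing of $P[W]$.
Every edge of $P[W]$ avoids a random triple of vertices of $W$ with the same
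probability, which is at least $9/10$. So there is a triple
$U=\{v_1,v_2,v_3\}\subseteq W$ with
$s_\tau(E(P[W\setminus U]))\ge9a/10$. Let $\xi_0,\xi_1,\xi_2$ be independent
random signs. Give $W\setminus U$ the signing $\xi_0\tau$, give $v_1$ and
$v_2$ the signs $\xi_1$ and $\xi_2$, and keep $\sigma$ outside $W$. Finally,
sign $v_3$ so that the set $Y$ of vertices whose signs have changed has even
size.

The new sign of $v_3$ is a fixed multiple of $\xi_0^{|W|-3}\xi_1\xi_2$.
Hence every edge of $E_P(W)$ that does not lie inside $W\setminus U$ has
expected value $0$. Each vertex of $W$ lies in $Y$ with probability $1/2$,
so the expected size of $(T\triangle Y)\cap W$ is $|W|/2$. Since
$\rho(Y)\le\rho(W)$, taking expectations in the hypothesis gives
\[
 s_\sigma(E_P(W))-\frac{|T\cap W|}2+\rho(W)\ge\frac9{10}a-\frac{|W|}4.
\]
The edges of $S$ are uncut, so $|E_P(W)|-2|S|\ge s_\sigma(E_P(W))$. This
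proves~\eqref{eq:first}.

For the second bound, put $t(v)=d_P(v)/2-d_S(v)+\rho(v)$ for $v\in W$. Then
\[
 g=\frac b2+t(W)-\frac{|T\cap W|}2.
\]
The vertex $v$ has $(d_P(v)-\beta(v))/2$ uncut edges, and therefore
\begin{equation}\label{eq:t}
 t(v)\ge\frac{\beta(v)}2+\rho(v)\ge\frac{2\beta(v)+\rho(v)}4.
\end{equation}
Switching a pair $\{v,v'\}$ increases $\psi_P$ by at least
$-2\beta(v)-2\beta(v')-5$. Thus at most one vertex has
$2\beta(v)+\rho(v)<-5/2$. All other vertices of $W$ satisfy $t(v)\ge-1$.
The exceptional vertex, if it lies in $W$, satisfies
$t(v)\ge-d_S(v)/2\ge-|W|/2$. Consequently,
\begin{equation}\label{eq:second}
 g\ge\frac b2+\sum_{v\in W}t(v)^+-2|W|.
\end{equation}

Each $v\in W^*$ has $t(v)\ge63$, either because $t(v)\ge D/2-1$ or
by~\eqref{eq:t}. Add twenty times~\eqref{eq:first} to~\eqref{eq:second},
and bound $16a$ from below by~\eqref{eq:edwards}. We obtain
\[
 \begin{aligned}
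 21g&\ge18a-7|W|+\frac b2+63|W^*|\\
 &\ge2a+|W|+\frac b2-\frac{24u}{k^2}+63|W^*|
 \ge\Bigl(\frac12-\frac{24}{k^2}\Bigr)u+63|W^*|.
 \end{aligned}
\]
By~\eqref{eq:join}, the left side of~\eqref{eq:spare} is at least
$g-76u/k$. As $k=10^4$, this is at least $u/100+3|W^*|$. A vertex of $W$ has
at least $D$ neighbours, so $u\ge|W|+b\ge\max\{|W|,D\}$. The lemma follows.
\end{proof}

\section{Admissible sets}

Fix $(G,H,\sigma_0)$ as in Theorem~\ref{thm:main} or
Theorem~\ref{thm:mixed}, and write $\delta=\delta(G)$ and
$\Delta=\Delta(G)$. By taking $C$ large, we may assume that
$\delta\ge10^4D$. We also write $H$ for the spanning subgraph formed by the
mixed edges.

\begin{lemma}[Decomposition]\label{lem:decomposition}
The set $V(G)$ has a partition in which every part is a single vertex or
induces a core in $H$, and which has the following property. For any $a$
single-vertex parts and any $b$ cores, at most $Da+2k^2b$ mixed edges join
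two different parts among these.
\end{lemma}

\begin{proof}
Start with the single part $V(G)$. Let $X$ be a current part with at least
two vertices that does not induce a core. If $H[X]$ has a vertex of degree
less than $D$, split off that vertex. Otherwise, split $X$ along an edge cut
of $H[X]$ of size less than $2k^2$. Continue for as long as possible.

Consider a nonempty selection of $a+b$ final parts. An edge between two of
them is separated by a split that has selected parts on both sides. There
are $a+b-1$ such splits, and at most $a$ of them are of the first kind.
Since $2k^2\le D$, the bound follows.
\end{proof}

Fix this partition. A mixed edge between different parts is a \emph{link}.
A vertex that forms a part by itself is a \emph{hub} if it is incident with
fewer than $\delta/100$ pure edges, and is \emph{ordinary} otherwise. Thus
every vertex is a hub, an ordinary vertex, or a vertex of a core. A hub is
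incident with more than $99\delta/100$ links.

For each ordinary vertex that is linked to a hub, we choose one of its links
to hubs, called its \emph{anchor}. Call an ordinary vertex \emph{shared} if
it is linked to at least two hubs. For each shared vertex select two of
these hubs, and regard them as the ends of an edge in a multigraph on the
hubs. Orient this multigraph so that in-degree and out-degree differ by at
most one at every vertex, and let the anchor go to the head. Then the
following holds.
\begin{equation}\label{eq:anchors}
 \parbox{0.82\linewidth}{Among the links from a given hub to shared
 vertices, the number of anchors exceeds the number of other links by at
 most one.}
\end{equation}

A link is \emph{free} if it is an anchor or if neither of its ends is a hub.
A \emph{state} is a pair $(A,T)$, where $A$ is a set of free links and $T$
is a set of core vertices that meets every core in an even number of
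vertices. The signing $\sigma$ of the state is obtained by negating
$\sigma_0$ on $\odd(A)\triangle T$. Let $p(\sigma)$ be the number of cut
pure edges with no end at a hub, and let $\alpha(A)$ be the number of
anchors in $A$. Put $w=10^5/\delta$, so that $w\le1/4$, and define
\[
 \Psi(A,T)=\sum_{P}\psi_P(\sigma,T\cap V(P))+w\,p(\sigma)-300\,\alpha(A),
\]
where the sum is over all cores. The signs of the hubs do not enter $\Psi$.

Choose a state $(A,T)$ that maximizes $\Psi$, and let $\sigma$ be its
signing. For a vertex $v$ that is not a hub, let $h(v)$ be the number of
pure edges from $v$ to hubs. Let $Q(v)$ be the set of vertices, other than
hubs, that are joined to $v$ by a cut pure edge. Put
\[
 q(v)=|Q(v)|,\qquad \rho(v)=w\,q(v).
\]
Switching a set $Y$ inside a core decreases $w\,p(\sigma)$ by at most
$\rho(Y)$. By maximality, every core satisfies the hypothesis of
Lemma~\ref{lem:spare} with this function $\rho$.

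An ordinary vertex $x$ is \emph{poor} if $q(x)+h(x)<\delta/400$. It is a
\emph{defect} if it is poor or if it has an anchor that belongs to $A$.

\begin{lemma}[Separation of defects]\label{lem:defects}
The chosen state has the following properties.
\begin{enumerate}
\item[(i)] No poor vertex is linked to a hub.
\item[(ii)] No link joins two defects, and no part other than a hub is
linked to two different defects.
\item[(iii)] If a core $P$ is linked to a defect, then
$2\beta(v)+\rho(v)\ge252$ for every $v\in V(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{toggle} a free link $e$ is to replace $A$ by $A\triangle\{e\}$.
This negates the signs of both ends of $e$.

A poor vertex $x$ has more than $3\delta/400$ uncut pure edges to vertices
other than hubs, and fewer than $\delta/400$ cut ones. Negating its sign
increases $w\,p(\sigma)$ by more than $w\delta/200=500$. If $x$ had an
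anchor, toggling it would increase $\Psi$ by more than $500-300$. This
proves (i).

To \emph{repair} a defect $x$ along a link $xy$, where $y$ is not a hub, we
toggle $xy$. If $x$ is not poor, we also remove its anchor from $A$. In the
poor case, the sign of $x$ changes and we gain more than $500$. In the other
case, the sign of $x$ stays the same and we gain $300$. In each move below,
at most one further vertex outside the hubs changes sign. A pure edge from
$x$ to that vertex lowers the gain at $x$ by at most $w$. So each repaired
defect contributes at least $300$.

If a link joins two defects, toggle it once to repair both. If two defects
are linked to the same ordinary vertex $y$, repair both along these links;
the sign of $y$ is unchanged. If they are linked to vertices $y$ and $y'$ of
the same core, repair both and replace $T$ by
$T\triangle\{y\}\triangle\{y'\}$. No sign in the core changes, and $|T|/2$
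increases by at most $1$. In all three cases $\Psi$ increases. This
proves (ii).

For (iii), let a defect $x$ be linked to $y\in V(P)$, and let $v\in V(P)$.
Repair $x$ along $xy$, and replace $T$ by $T\triangle\{y\}\triangle\{v\}$.
The only vertex of $P$ that changes sign is $v$. Hence $\Psi$ increases by
at least $300-2\beta(v)-\rho(v)-1$, and this number cannot be positive.
\end{proof}

The set $A$ may contain almost all links at a hub, which would leave the hub
without capacity. We correct this by removing some anchors. This is the only
step that uses a bound on $\Delta$.

\begin{lemma}[Releasing anchors]\label{lem:release}
There is a set $X$ of ordinary vertices whose anchors lie in $A$ such that
the following holds. Let $A'$ be obtained from $A$ by deleting these
anchors, and let $\sigma'$ be the signing of $(A',T)$. Then
\begin{enumerate}
\item[(i)] every hub is incident with at least $\delta/40$ links outside
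$A'$;
\item[(ii)] every vertex of $X$ has exactly one link to a hub, and this link
is cut under $\sigma'$;
\item[(iii)] if $v$ is not a hub and $q(v)\ge10^{-8}\delta$, then
$|Q(v)\setminus X|\ge q(v)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a hub \emph{exhausted} if fewer than $\delta/40$ of its links lie
outside $A$. If $H=E(G)$, then there are no ordinary vertices, no anchors
and no exhausted hubs, and we take $X=\varnothing$. We may therefore assume
that $\delta\ge C\ln\Delta$.

Let $y$ be an exhausted hub. All its links in $A$ are anchors.
By~\eqref{eq:anchors}, at most $\delta/40+1$ of them go to shared vertices.
Thus at least $99\delta/100-\delta/20-1\ge9\delta/10$ of them go to ordinary
vertices that are not shared. Among these vertices choose a set $X_y$ of
size at least $9\delta/20$ on which $\sigma$ is constant. The sets $X_y$ are
pairwise disjoint.

Consider the sets $X_y$, together with the sets $Q(v)$ of size at least
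$10^{-8}\delta$. Each of them lies in the neighbourhood of the vertex that
indexes it, so it meets at most $\Delta^2$ of the others. Let $Z$ be a
uniformly random subset of $V(G)$. By Hoeffding's inequality, the
probability that $Z$ contains less than a quarter or more than three
quarters of a given one of these sets is at most $2\exp(-10^{-8}\delta/8)$.
For large $C$,
\[
 2\exp(-10^{-8}\delta/8)\cdot e(\Delta^2+1)\le1.
\]
By the Lov\'asz Local Lemma~\cite{EL}, some $Z$ avoids all these events.

For each exhausted hub $y$, put into $X$ either all vertices of $X_y\cap Z$
or all but one of them. Deleting their anchors negates their common sign,
and it negates the sign of $y$ once for each deleted anchor. Exactly one of
the two choices makes these anchors cut, and we take that choice. This
gives (ii). It releases at least $9\delta/80-1\ge\delta/40$ links at $y$,
which gives (i). Finally, (iii) holds because $X\subseteq Z$.
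\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:mixed}]
In each core $P$, let $F_P$ be the $(T\cap V(P))$-join given by
Lemma~\ref{lem:join}. Put
\[
 F=A'\cup\bigcup_PF_P.
\]
Then $\sigma_F=\sigma'$, and this signing agrees with $\sigma$ outside $X$
and the hubs. We show that $F$ is admissible.

Let $S$ be a set of edges that are uncut under $\sigma_F$. Let $W$ be the
set of their ends, and put $W_1=\{v\in W:d_S(v)=1\}$. The set $N(S)$ is
obtained from $E_G(W)$ by deleting the edges of $S$ with both ends in $W_1$.
The deleted edges have total capacity at most $|W_1|$. It is therefore
enough to prove that
\begin{equation}\label{eq:goal}
 \capa_F(E_G(W))-2|S|\ge|W_1|.
\end{equation}

Call a vertex \emph{weak} if it is poor or belongs to $X$. Every weak vertex
is a defect. Suppose that a link of $S$ has a weak end. By
Lemma~\ref{lem:defects}(i) and Lemma~\ref{lem:release}(ii), its other end is
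not a hub. By Lemma~\ref{lem:defects}(ii), this other end is not weak and is
linked to no second weak vertex.

We assign charge to the parts that meet $W$ by the following rules. Charge
given to a vertex goes to its part.
\begin{enumerate}
\item[(R1)] A pure edge outside $S$ gives $1$ to each of its ends in $W$.
A pure edge of $S$ with exactly one end at a hub gives $-1$ to the hub and
$1$ to the other end.
\item[(R2)] A link outside $F$ gives $1/2$ to each of its ends that is a hub
in $W$.
\item[(R3)] A link of $S$ with a weak end gives $-2$ to its other end.
\item[(R4)] Each single-vertex part in $W$ that is not weak receives $-2D$.
Each core meeting $W$ receives $-4k^2$.
\item[(R5)] Each core $P$ meeting $W$ receives
$|E_P(W_P)\setminus F|-2|S_P|$, where $W_P=W\cap V(P)$ and $S_P=S\cap E(P)$.
\end{enumerate}
By Lemma~\ref{lem:decomposition}, rule (R4) subtracts at least twice the
number of links of $S$ that have no weak end. So the total charge is at most
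the left side of~\eqref{eq:goal}. We check that the charge of each part is
at least the number of its vertices in $W_1$.

A hub has charge at least
\[
 \frac\delta{80}-\frac\delta{100}-2D\ge1,
\]
by Lemma~\ref{lem:release}(i).

A weak vertex receives no negative charge. If it lies in $W_1$, then at
least $\delta/100-1\ge1$ of its pure edges lie outside $S$, and each of them
gives it $1$.

Now let $v\in W$ be neither weak nor a hub. The pure edges from $v$ to
$Q(v)\setminus X$ are still cut under $\sigma_F$. Thus (R1) gives $v$ at
least $|Q(v)\setminus X|+h(v)$. If $v$ is ordinary, then
$q(v)+h(v)\ge\delta/400$. By Lemma~\ref{lem:release}(iii), its charge is at
least
\[
 \frac\delta{1600}-10^{-8}\delta-2-2D\ge1.
\]

It remains to consider a core $P$ meeting $W$. For $v\in W_P$, we have
\begin{equation}\label{eq:rho}
 |Q(v)\setminus X|\ge\rho(v)-10^{-3}.
\end{equation}
Indeed, if $q(v)\ge10^{-8}\delta$, this follows from
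Lemma~\ref{lem:release}(iii) and $w\le1/4$. Otherwise $\rho(v)<10^{-3}$.
Apply Lemma~\ref{lem:spare} to $W_P$ and $S_P$, and let $W^*$ be the set
defined there. It contains $W_1\cap V(P)$. By Lemma~\ref{lem:defects}(iii),
it also contains every vertex of $P$ that loses charge by (R3). Using
\eqref{eq:spare}, \eqref{eq:rho} and $D\ge800k^2$, we see that the charge of
$P$ is at least
\[
 \frac{|W_P|+D}{200}+3|W^*|-10^{-3}|W_P|-2|W^*|-4k^2
 \ge|W^*|\ge|W_1\cap V(P)|.
\]
Summing over the parts gives~\eqref{eq:goal}.
\end{proof}

\section{Product-proper labellings}

We need the following case of the theorem of Wu and
Yang~\cite[Theorem~1.2 and Proposition~1.4]{WY}.

\begin{theorem}[Wu and Yang]\label{thm:WY}
Let $\ell_1,\ldots,\ell_r$ be real linear forms in $x_1,\ldots,x_n$, and let
$X_1,\ldots,X_n$ be nonempty finite sets of real numbers. For
$I\subseteq\{1,\ldots,r\}$, let $J(I)$ be the set of indices $j$ such that
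$x_j$ has a nonzero coefficient in some $\ell_i$ with $i\in I$. Suppose that
\[
 \sum_{j\in J(I)}(|X_j|-1)\ge2|I|-1
\]
for every $I$. Then there are $x_j\in X_j$ such that $\ell_i(x)\ne0$ for
all $i$.
\end{theorem}

Let each edge $e$ of $G$ have a list $L(e)$ of three nonzero real numbers.
Let $\varepsilon(e)$ be the sign shared by at least two members of $L(e)$.
Define
\begin{equation}\label{eq:instance}
 H=\{e:L(e)\text{ contains both signs}\},\qquad
 \sigma_0(v)=\prod_{e\ni v}\varepsilon(e).
\end{equation}

\begin{proposition}[Sign criterion]\label{prop:criterion}
If $(G,H,\sigma_0)$ has an admissible set, then $G$ has a product-proper
labelling from the lists $L(e)$.
\end{proposition}

\begin{proof}
Let $F$ be admissible. For $e\in F$, let $L'(e)$ consist of the unique
member of $L(e)$ with sign $-\varepsilon(e)$. For $e\notin F$, let $L'(e)$
consist of the members with sign $\varepsilon(e)$. In every labelling from
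the lists $L'(e)$, the product at $v$ has sign $\sigma_F(v)$. So the ends of
each cut edge have different products.

The members of $L'(e)$ have distinct absolute values. Hence
\[
 X_e=\{\ln|a|:a\in L'(e)\}
\]
has $\capa_F(e)+1$ elements. For each uncut edge $uv$, consider the form
\[
 \ell_{uv}(x)=\sum_{e\ni u}x_e-\sum_{e\ni v}x_e.
\]
The variable $x_e$ occurs in $\ell_{uv}$ exactly when $e\in N(\{uv\})$.
As $F$ is admissible, these forms satisfy the hypothesis of
Theorem~\ref{thm:WY}. We obtain a labelling from the lists $L'(e)$ in which
the products at the ends of every uncut edge have different absolute values.
This labelling is product-proper.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Given the lists, define $H$ and $\sigma_0$ by~\eqref{eq:instance}.
Theorem~\ref{thm:main} supplies an admissible set, so
Proposition~\ref{prop:criterion} applies. For the last assertion, note that
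$d\ge C\ln d$ for all sufficiently large $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
Here~\eqref{eq:instance} gives $H=E(G)$. Apply Theorem~\ref{thm:mixed} and
Proposition~\ref{prop:criterion}.
\end{proof}

\section*{AI Declaration}

This paper, including its proofs, was produced by an AI system. It has not
been checked by a human referee or by a proof assistant.

\end{document}
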